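# A short proof that no arbitrage of the first kind yields a local martingale numéraire

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabanov, Kardaras and Song proved that a semimartingale market has no arbitrage of the first kind exactly when it has a local martingale numéraire under equivalent probabilities arbitrarily close to the original one. We give a direct proof of their full theorem from two lemmas in $\mathbb R^d$ and one identity for stochastic exponentials. No result of arbitrage theory is assumed.

## 1. The theorem and its history

Fix $T<\infty$, a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},P)$ satisfying the usual conditions, and an $\mathbb R^d$-valued semimartingale $S$. Let $L(S)$ be the set of $S$-integrable predictable processes. For $a\ge0$ and $\xi\in L^0_+$ put
$$
\mathcal X^a=\{H\cdot S: H\in L(S),\ a+H\cdot S\ge0\},\qquad
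\bar x(\xi)=\inf\{a\ge0: a+X_T\ge\xi\text{ for some }X\in\mathcal X^a\}.
$$
Let $\mathcal X^1_>$ consist of those $X\in\mathcal X^1$ with $1+X>0$ and $1+X_->0$.

**Theorem** (Kabanov–Kardaras–Song [KKS]). *The following are equivalent.*

- (i) *Condition NA₁ holds: $\bar x(\xi)>0$ for every $\xi\in L^0_+\setminus\{0\}$.*
- (ii) *There is a process $Y>0$ such that $Y(1+X)$ is a supermartingale for every $X\in\mathcal X^1$.*
- (iii) *There is a process $Y>0$ such that $Y(1+X)$ is a local martingale for every $X\in\mathcal X^1$.*
- (iv) *For every $\varepsilon>0$ there are a probability $\tilde P\sim P$ with $|\tilde P-P|_{TV}<\varepsilon$ and $\tilde X\in\mathcal X^1_>$ such that $(1+X)/(1+\tilde X)$ is a local $\tilde P$-martingale for every $X\in\mathcal X^1$.*

*When these conditions hold:*

- (a) *If the Lévy measures of $S$ are concentrated on finitely many points, one can take $\tilde P=P$ in (iv).*
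- (b) *In general, $\tilde X$ can be chosen independent of $\varepsilon$, and such that every $(1+X)/(1+\tilde X)$, $X\in\mathcal X^1$, is a $P$-supermartingale.*

The equivalence and (a) form the main theorem of the 2015 preprint of [KKS]. Assertion (b) is the sharper form stated in the journal version.

### Previous proofs

Karatzas and Kardaras [KK] proved that NA₁ gives a supermartingale numéraire. Kardaras [K13] gave another proof, using convex compactness, the Emery topology and Mémin's closedness theorem.

Local martingale deflators were obtained by Choulli and Stricker [CS] for continuous $S$, and by Kardaras [K12] for $d=1$, where (iv) is also proved. Takaoka and Schweizer [TS] obtained (iii) in general by reduction to the fundamental theorem of asset pricing.

The shortest route to (iv) known to me is that of [KKS], which follows Song's proof of (iii) [So]. One takes the supermartingale numéraire and passes to an auxiliary market denominated in it. One then applies the theorem of Delbaen and Schachermayer [DS] that σ-martingale measures are dense among separating measures (see also Kabanov [Kab]). Both ingredients are substantial, and their proofs fill most of the preprint of [KKS].

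### What is new

The contribution is the proof, which quotes neither ingredient. It makes three simplifications.

1. **Integrability comes from investing half the optimal fraction.** The reciprocal wealth of the halved strategy decays at a rate that dominates every term of the usual integrability criterion. One supermartingale inequality then suffices (Lemma 4). This replaces the five-term estimate of [KKS], its two laws of large numbers, its study of bounded sets of stochastic exponentials, and the reformulation of NA₁ as boundedness in probability.
2. **Jumps are reweighted using a fixed countable family, with no constraint on total mass.** One separation in $\mathbb R^d$ finds the weight (Lemma 2). The density is the product of the weights divided by its multiplicative compensator. No auxiliary market, separating measure or special treatment of predictable jump times is needed.
3. **Growth is measured against a relative interior portfolio** (Lemma 1). This removes the moment assumption and the preliminary change of measure in [KKS], so the same argument gives (a) and (b).

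Several ideas are inherited. Pointwise maximisation of the growth rate and the cone of immediate arbitrages come from [GK, KK]. Removing a drift by finite-dimensional separation comes from [DS, Kab]. Lemma 3 is an instance of classical multiplicative compensation ([JS, §II.8], [CR]). Integrability of local utility maximisers is also the subject of the recent preprint [LU]. I have not compared its arguments with Lemma 4 and claim no priority over it.

## 2. Notation and standard tools

Write $uv$ for the scalar product and put $h(x)=x1_{\{|x|\le1\}}$. Let $\mu$ be the jump measure of $S$ and $\nu$ its compensator. By [JS, II.2.9, II.2.34],
$$
S=S_0+M+(x-h)*\mu+b\cdot A,\qquad M=S^c+h*(\mu-\nu),\tag{1}
$$
with $\langle S^c\rangle=c\cdot A$ and $\nu(dt,dx)=K_t(dx)\,dA_t$. Here $b,c,K,A$ are predictable, $c$ is symmetric and nonnegative definite, and $A$ is increasing with $A_0=0$. The *Lévy measures* $K$ satisfy $K(\{0\})=0$ and $K(1\wedge|x|^2)<\infty$, where $K(F)=\int F(x)K(dx)$. Replacing $A$ by $1-e^{-A}$ and rescaling $b,c,K$, we assume $A_T\le1$.

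Let $m=P\otimes dA$ on the predictable σ-field $\mathcal P$. The hypothesis of (a) is needed only $m$-a.e., and the points and their number may depend on $(\omega,t)$. We may set $b,c,K$ equal to zero on any predictable $m$-null set, so such exceptional sets will be ignored.

We use basic stochastic calculus, including Yor's formula $\mathcal E(U)\mathcal E(U')=\mathcal E(U+U'+[U,U'])$, and three general facts.

**(T1) Measurable selection** [DM, III.44–45]. Let $\Theta$ be a nonempty Borel subset of a Polish space and $G\in\mathcal P\otimes\mathcal B(\Theta)$. There is a predictable $\Theta$-valued process that lies in the section $G_{\omega,t}$ for $m$-a.e. $(\omega,t)$ at which this section is nonempty.

**(T2) σ-martingales** [AS, Kal]. Let $N$ be a semimartingale with $N_0=0$ and jumps bounded below by a constant. If $1_{E_n}\cdot N$ is a local martingale for predictable sets $E_n\uparrow\Omega\times[0,T]$, then $N$ is a local martingale.

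**(T3) Integrability** [JS, III.6.30]. A predictable process $g$ belongs to $L(S)$ if
$$
\Big(gcg+K\big((gx)^2\wedge1\big)+\big|gb+K\big(gx1_{\{|gx|\le1\}}-gh\big)\big|\Big)\cdot A_T<\infty\quad\text{a.s.}
$$

## 3. Two lemmas in $\mathbb R^d$

In this section $(b,c,K)$ is a fixed deterministic triplet, and "a.e." refers to $K$. Any function that is essentially bounded and $O(|x|^2)$ at the origin is $K$-integrable. A vector $v$ is called

- *feasible* if $1+vx>0$ a.e.;
- a *sure gain* if $vx\ge0$ a.e., $cv=0$ and $K(vh)\le vb$;
- *null* if $vx=0$ a.e., $cv=0$ and $vb=0$.

Put $y_g(x)=x/(1+gx)$ where $1+gx>0$, and $y_g(x)=0$ elsewhere. Then $y_g-h=O(|x|^2)$ at the origin. For feasible $g$ define
$$
\ell_g(v)=v(b-cg)+K\big(v(y_g-h)\big).
$$
Any assertion about $\ell_g(v)$ includes the assertion that $v(y_g-h)$ is $K$-integrable.

**Lemma 1.** *If every sure gain is null, there is a feasible $g$ such that*
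$$
\ell_g(v)\le0\quad\text{whenever }vy_g\text{ is essentially bounded below.}\tag{2}
$$
*In particular $\ell_g(g)\ge0$, since $-gy_g\ge-1$.*

*Proof.* The set $D=\{f:1+fx\ge0\text{ a.e.}\}$ is closed and convex and contains $0$. Let $u$ be half of a relative interior point of $D$. Then $u$ is feasible and is still in the relative interior. For $v$ in the span of $D$ we have $u\pm\eta v\in D$ for some $\eta>0$, so $|vy_u|\le1/\eta$ a.e. Define
$$
\Psi(f)=fb-\tfrac12fcf+K\Big(\log\frac{1+fx}{1+ux}-(f-u)h\Big),\qquad f\in D.
$$
With $v=f-u$, the integrand equals
$$
v(y_u-h)-\big[vy_u-\log(1+vy_u)\big].
$$
The first term is integrable and linear in $v$, and the bracket is nonnegative and convex in $v$. Thus $\Psi:D\to[-\infty,\infty)$ is concave, finite at $u$, and upper semicontinuous by Fatou's lemma.

If $\Psi(f)$ is finite, then $f$ is feasible, and for $\lambda>0$ with $f+\lambda v\in D$,
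$$
\frac{\Psi(f+\lambda v)-\Psi(f)}{\lambda}
=v(b-cf)-\frac\lambda2\,vcv+K\Big(\frac{\log(1+\lambda vy_f)}{\lambda}-vh\Big).\tag{3}
$$
The integrand is nonincreasing in $\lambda$. We use its limits at both ends.

*The limit $\lambda\to\infty$ gives a maximiser.* Both $D$ and $\Psi$ are invariant under translation by the subspace $\mathcal N$ of null vectors. It therefore suffices to show that the closed convex set
$$
\{v\in\mathcal N^\perp: u+v\in D,\ \Psi(u+v)\ge\Psi(u)\},
$$
which contains $0$, is bounded. If it is not, it contains a ray $\mathbb R_+v$ with $v\ne0$. Then $vx\ge0$ a.e., and (3) with $f=u$ is nonnegative for all $\lambda>0$. As $\lambda\to\infty$ the integrand decreases to $-vh$. Monotone convergence forces $cv=0$ and then $K(vh)\le vb$. So $v$ is a sure gain, hence null, which contradicts $0\ne v\in\mathcal N^\perp$.

*The limit $\lambda\to0$ gives (2).* Let $g$ be a maximiser and let $vy_g$ be essentially bounded below. By scaling, assume $vy_g\ge-1/2$ a.e. Then $g+v\in D$, and (3) with $f=g$ is nonpositive for $0<\lambda\le1$. At $\lambda=1$ the integrand is bounded below and $O(|x|^2)$ at the origin, so its negative part is integrable. As $\lambda\downarrow0$ it increases to $v(y_g-h)$. Monotone convergence gives (2). ∎

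The next lemma turns the inequality (2) into an equation by slightly reweighting $K$.

By a *ball* we mean a closed ball in $\mathbb R^d\setminus\{0\}$ with rational centre and radius. Let $d_n(y)=1\wedge(n/|y|)$ for $n\ge1$. Enumerate as $w_1,w_2,\dots$ the strictly positive functions of the form
$$
d_n+q1_B,\qquad n\ge1,\quad q\in\mathbb Q,\quad B\text{ a ball}.
$$
Let $\Lambda\subset[0,1]^{\mathbb N}$ be the Borel set of finitely supported probability vectors, and put $w^\lambda=\sum_j\lambda_jw_j$ for $\lambda\in\Lambda$. Each $w=w^\lambda$ equals $1$ near the origin, and both $w(y)$ and $w(y)y$ are bounded. So the integrals in (4) below always exist.

**Lemma 2.** *Let $g$ be feasible and satisfy (2), and let $\delta>0$. There is $\lambda\in\Lambda$ such that $W=w^\lambda(y_g)$ satisfies*
$$
K(|W-1|)\le\delta,\qquad b-cg+K(Wy_g-h)=0.\tag{4}
$$
*If $K$ has finite support, this also holds with $\delta=0$.*

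*Proof.* Write $y=y_g$. If $K$ has finite support, then $y$ is essentially bounded, and (2) applied to $\pm v$ gives $\ell_g\equiv0$. So $d_n$ works for large $n$.

In general, put $\beta(w)=b-cg+K(w(y)y-h)$, and call $w_j$ *cheap* if $K(|w_j(y)-1|)<\delta$. Since $K(|y|>1)<\infty$, we have $K(1-d_n(y))\to0$, so $d_n$ is cheap for large $n$. It suffices to show that $0$ lies in the convex hull of $\{\beta(w):w\text{ cheap}\}$.

Suppose it does not. By proper separation in $\mathbb R^d$ [R, Theorem 11.3], there is $v$ with $v\beta(w)\le0$ for all cheap $w$, and with strict inequality for at least one. Explicitly,
$$
v\beta(d_n)+q\,K\big(vy\,1_B(y)\big)\le0\quad\text{whenever }d_n+q1_B\text{ is cheap}.\tag{5}
$$
Note that $K(y\in B)<\infty$ for every ball $B$.

First fix $n$ with $K(1-d_n(y))<\delta/2$, and put $C=-2v\beta(d_n)/\delta\ge0$. If $K(y\in B)>0$, letting $q\uparrow\delta/(2K(y\in B))$ in (5) gives
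$$
K\big(vy\,1_B(y)\big)\le C\,K(y\in B).
$$
The half-space $\{z:vz>C\}$ is a countable union of balls, so $vy\le C$ a.e. Hence (2) applies to $-v$ and gives $\ell_g(v)\ge0$.

Next fix a ball $B$ and a rational $q$ with $|q|<1$ and $|q|K(y\in B)<\delta$. For large $n$, the function $d_n+q1_B$ is strictly positive and cheap. Since $v(y-h)$ is now known to be integrable, dominated convergence in (5) gives
$$
\ell_g(v)+q\,K\big(vy\,1_B(y)\big)\le0.
$$
As $q$ can have either sign, $\ell_g(v)=0$ and $K(vy\,1_B(y))=0$ for every $B$. Writing the half-spaces $\{z:\pm vz>0\}$ as unions of balls, we get $vy=0$ a.e. But then $v\beta(w)=\ell_g(v)=0$ for every cheap $w$, a contradiction. ∎

## 4. One identity, and integrability

We return to $S$. A predictable process $g$ is *feasible* if it is feasible for $(b,c,K)$ at $m$-a.e. point. Since $\nu$ compensates $\mu$, this is equivalent to $g\Delta S>-1$. For feasible $g\in L(S)$ put $V^g=\mathcal E(g\cdot S)$. Then $V^g-1=(V^g_-g)\cdot S\in\mathcal X^1_>$.

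A *weight* is a $\mathcal P\otimes\mathcal B(\mathbb R^d)$-measurable function $W>0$ with $K(|W-1|)\le1$. For a weight, $E[|W-1|*\mu_T]\le1$, so
$$
\Pi^W_t=\mathcal E\big((W-1)*\mu\big)_t=\prod_{s\le t,\ \Delta S_s\ne0}W(s,\Delta S_s)
$$
is a strictly positive process of finite variation.

**Lemma 3.** *Let $f,g\in L(S)$ be feasible and let $W$ be a weight. Put*
$$
v=f-g,\qquad \phi=W-1+v(Wy_g-h).
$$
*Suppose that $K(|\phi|)<\infty$ and that $r=v(b-cg)+K(\phi)$ is bounded. Then $\mathcal E(r\cdot A)>0$, and*
$$
\frac{\Pi^W}{\mathcal E(r\cdot A)}\,\frac{V^f}{V^g}
$$
*is a positive local martingale starting at $1$.*

*Proof.* Yor's formula gives $V^f/V^g=\mathcal E\big(v\cdot S-(vcg)\cdot A+v(y_g-x)*\mu\big)$. Applying it again, $\Pi^WV^f/V^g=\mathcal E(R)$, where
$$
R=v\cdot S-(vcg)\cdot A+\big(\phi-v(x-h)\big)*\mu,\qquad \Delta R>-1.
$$
Put $\alpha=r\cdot A$, $N=R-\alpha$ and $E_n=\{|v|+K(|\phi|)\le n\}$. By (1),
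$$
1_{E_n}\cdot N=(1_{E_n}v)\cdot M+(1_{E_n}\phi)*\mu-(1_{E_n}\phi)*\nu,
$$
which is a local martingale. Since $\Delta N\ge-1-\sup|r|$, (T2) shows that $N$ is a local martingale.

The predictable projection of $\Delta N$ is zero. So $1+\Delta\alpha$ is the predictable projection of $1+\Delta R$, and is strictly positive. Hence $\mathcal E(\alpha)>0$. The process $1/\mathcal E(\alpha)$ is predictable and càdlàg, so $(1+\Delta\alpha)^{-1}=\mathcal E(\alpha)_-/\mathcal E(\alpha)$ is locally bounded. Thus $N'=(1+\Delta\alpha)^{-1}\cdot N$ is a local martingale. As $[N',\alpha]=\Delta\alpha\cdot N'$, Yor's formula gives $\mathcal E(R)/\mathcal E(\alpha)=\mathcal E(N')$. ∎

**Lemma 4.** *Assume (i). If $g$ is predictable and feasible, and $\ell_g(g)\ge0$ holds $m$-a.e., then $g\in L(S)$.*

*Proof.* Write $z=gx>-1$ and consider the halved strategy $g/2$. The predictable process
$$
\rho=\ell_{g/2}(g/2)=\tfrac12gb-\tfrac14gcg+K\Big(\frac z{2+z}-\tfrac12gh\Big)
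$$
is finite, because the integrand is bounded and $O(|x|^2)$ at the origin. Comparing with $\ell_g(g)$ gives
$$
2\rho=\ell_g(g)+\tfrac12gcg+K\big(\psi(z)\big),\qquad \psi(z)=\frac{z^2}{(1+z)(2+z)}.\tag{6}
$$
All three terms on the right are nonnegative. Checking $z\le1$ and $z>1$ separately, we find
$$
z^2\wedge1\le6\psi(z),\qquad \Big|z1_{\{|z|\le1\}}-\frac z{1+z}\Big|\le3\psi(z).
$$
Moreover,
$$
gb+K\big(z1_{\{|z|\le1\}}-gh\big)=\ell_g(g)+gcg+K\Big(z1_{\{|z|\le1\}}-\frac z{1+z}\Big).
$$
So the integrand in (T3) is at most $\ell_g(g)+2gcg+9K(\psi(z))$, which is at most $18\rho$ by (6). It remains to show that $\rho\cdot A_T<\infty$ a.s.

Let $E_n=\{|g|+\rho\le n\}$ and $g_n=\frac12g1_{E_n}$, a bounded feasible process. Apply Lemma 3 with $(f,g,W)$ replaced by $(0,g_n,1)$, for which $r=-\rho1_{E_n}$. Positive local martingales are supermartingales, and $\mathcal E(r\cdot A)\le e^{r\cdot A}$. Therefore
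$$
E\left[\frac{\exp\big((\rho1_{E_n})\cdot A_T\big)}{V^{g_n}_T}\right]\le1.
$$
Hence $1/V^{g_n}_T\to0$ in probability on the event $\{\rho\cdot A_T=\infty\}$.

Suppose this event has positive probability. Pass to a subsequence converging a.s. on it and apply Egorov's theorem. This gives a set $F$ with $P(F)>0$ and positive numbers $a_n\to0$ such that $a_nV^{g_n}_T\ge1_F$. Thus $\bar x(1_F)=0$, contrary to (i). ∎

## 5. Proof of the theorem

### The easy implications

If (iv) holds and $Z$ is the density process of $\tilde P$, then $Y=Z/(1+\tilde X)$ satisfies (iii). If $Y$ satisfies (iii), then $Y/Y_0$ satisfies (ii) by Fatou's lemma.

Let $Y$ satisfy (ii). If $a>0$, $X\in\mathcal X^a$ and $a+X_T\ge\xi$, then $E[Y_T\xi]\le aE[Y_0]$. So $\bar x(\xi)\ge E[Y_T\xi]/E[Y_0]$, which gives (i).

### From (i) to (iv), (a) and (b)

**Step 1. At $m$-a.e. point, every sure gain is null.** By (T1), choose a predictable $v$ with $|v|\le1$ that is a non-null sure gain at almost every point where one exists, and is $0$ elsewhere. Then $v\cdot S^c=0$ and $|vh|*\nu_T\le|b|\cdot A_T<\infty$. So (1) becomes
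$$
v\cdot S=(vx)*\mu+\big(vb-K(vh)\big)\cdot A.
$$
Both terms are nondecreasing. Hence $v\cdot S\in\mathcal X^0$ and $\bar x(v\cdot S_T)=0$, so both terms vanish by (i). The first gives $K(vx>0)=0$, and the second then gives $vb=0$, both $m$-a.e. Thus $v$ is null $m$-a.e., which proves the claim.

**Step 2. The numéraire.** Put $\delta_k=2^{-k}$ for $k\ge1$. In case (a), put $\delta_k=0$ instead. By Lemmas 1 and 2, at $m$-a.e. point there is
$$
(g,\lambda^1,\lambda^2,\dots)\in\mathbb R^d\times\Lambda^{\mathbb N}
$$
such that $g$ is feasible, $\ell_g(g)\ge0$, and $W_k=w^{\lambda^k}(y_g)$ satisfies (4) with $\delta=\delta_k$ for every $k$.

These conditions, like those in Step 1, involve only $b$, $c$ and $K$-integrals of Borel functions of $x$ and the parameters. They therefore define a product-measurable set, and (T1) gives a predictable choice. Each $W_k$ is then a weight, and $g\in L(S)$ by Lemma 4. Put $\tilde X=V^g-1$.

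**Step 3. The density.** Fix $k$ and write $W=W_k$, $\delta=\delta_k$. For any feasible $f\in L(S)$, the rate in Lemma 3 is
$$
r=K(W-1)+(f-g)\big(b-cg+K(Wy_g-h)\big)=K(W-1),
$$
by (4). It satisfies $|r|\le\delta$ and does not depend on $f$. Put $Z=\Pi^W/\mathcal E(r\cdot A)>0$. Lemma 3 gives:
$$
ZV^f/V^g\text{ is a local martingale for every feasible }f\in L(S).\tag{7}
$$
Taking $f=g$ shows that $Z$ is a local martingale.

To estimate $Z$, apply Lemma 3 with both strategies zero and the weight $\bar W=1+|W-1|$. The rate is $K(|W-1|)\le\delta$, so $E[\Pi^{\bar W}_T]\le e^\delta$. Expanding the products gives
$$
|\Pi^W-1|\le\Pi^{\bar W}_T-1,\qquad |\mathcal E(r\cdot A)-1|\le e^\delta-1<1.
$$
Consequently
$$
E\sup_{t\le T}|Z_t-1|\le\frac{2(e^\delta-1)}{2-e^\delta}.\tag{8}
$$
So $Z$ is a true martingale, and $dP_k=Z_T\,dP$ defines a probability $P_k\sim P$. By (8), $|P_k-P|_{TV}\to0$. In case (a), $\delta=0$ and $P_k=P$.

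**Step 4. Conclusion.** Let $X=H\cdot S\in\mathcal X^1$. Then $1+X/2\ge1/2$, so $1+X/2=V^f$ for the feasible process $f=H/(2+X_-)\in L(S)$. Thus $1+X=2V^f-V^0$. By (7) and Bayes' rule,
$$
U=(1+X)/(1+\tilde X)
$$
is a local $P_k$-martingale for every $k$. This proves (iv) and (a), with $\tilde X$ independent of $\varepsilon$.

Finally, $U\ge0$ and $U_0=1$, so $U\wedge n$ is a bounded $P_k$-supermartingale for all $k$ and $n$. That is,
$$
E_{P_k}\big[(U_t\wedge n)1_F\big]\le E_{P_k}\big[(U_s\wedge n)1_F\big],\qquad s\le t,\quad F\in\mathcal F_s.
$$
Letting $k\to\infty$ and then $n\to\infty$ shows that $U$ is a $P$-supermartingale. This proves (b). ∎
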